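\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.75in,10in},centering,a4paper]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{Sharp conditions for the smooth persistence of embedded eigenvalues of the planar bilaplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a simple positive eigenvalue of $\Delta^2+\theta$ on the plane, where $\theta$ is smooth with compact support. For radial $\theta$, Derks, Maad Sasane and Sandstede proved that the perturbations $\rho$ that are supported in a fixed disc and do not destroy the eigenvalue form a smooth manifold. We drop the symmetry, also admit perturbations with $e^{\gamma|x|^\alpha}\rho\in L^2$ or with algebraic decay, and determine exactly when this conclusion holds. The perturbations must decay at least like a Gaussian, and the amplitude of the eigenfunction, on the boundary of the disc or at infinity, must have no zeros. In that case the set is a real analytic submanifold of infinite dimension and codimension. In all other cases it is not even a $C^1$ submanifold. The positive result extends to rough potentials without compact support and to potentials with a radial long-range tail.
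\end{abstract}

\section{Introduction}

An isolated eigenvalue of a selfadjoint operator survives small perturbations, whereas an eigenvalue inside the essential spectrum is usually destroyed. The idea that the perturbations which preserve it should form a manifold goes back to Agmon, Herbst and Skibsted \cite{AHS89}; see the account in \cite{JMT25}. When the continuous spectrum has finite multiplicity, this has been confirmed for ordinary differential operators \cite{CHM02,MP21,MT23}, for operators on cylinders \cite{DMS08,LM17,JMT25}, and in an abstract setting \cite{AHM11}.

Much less is known for infinite multiplicity. Large families of perturbations that preserve an eigenvalue are constructed in \cite[\S8]{AHM11}, but the only description of the whole set that we know of is the theorem of Derks, Maad Sasane and Sandstede \cite{DMS11} on the planar bilaplacian. It concerns a radial potential $\theta\in C_0^\infty$ and perturbations in $L^2([0,r_1];H^{1/2}(S^1),r\,dr)$. Its authors proposed four extensions: nonradial $\theta$, perturbations that decay instead of having compact support, perturbations in $H^{1/2}$ of a disc, and long-range $\theta$. We treat all four. The first two turn out to hold only under restrictions, which we determine exactly.

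We begin with the setting. All potentials are real. We use polar coordinates $(r,\varphi)$, write $\jp x=(1+|x|^2)^{1/2}$ and $B_R=\{r<R\}$, and fix a disc $B=B_{r_1}$. Given $\gamma>0$ and $s>1$, let
\[
\cR_\alpha:=L^2(\R^2,e^{2\Phi}dx),\qquad
\Phi(r):=\begin{cases}\gamma r^\alpha,&0<\alpha<\infty,\\ s\log\max(1,r),&\alpha=0.\end{cases}
\]
The value $\alpha=\infty$ stands for support in $\overline B$. Given $\sigma\in[0,1)$, we let $\cR_\infty$ be any one of the spaces
\[
L^2([0,r_1];H^\sigma(S^1),r\,dr),\qquad H^\sigma(B),\qquad
\{f\in H^\sigma(\R^2);\ \operatorname{supp}f\subset\overline B\},
\]
with functions extended by zero. We write $\cR=\cR_\alpha$ and note that $\cR\subset\cR_0$ in all cases. For the potentials considered below, $\cL:=\Delta^2+\theta$ is selfadjoint on $H^4(\R^2)$ with essential spectrum $[0,\infty)$. We assume:
\begin{enumerate}
\item[(A1)] $\lambda_0=k_0^4$, with $k_0>0$, is a simple eigenvalue of $\cL$.
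\end{enumerate}
Let $u_*$ be a real eigenfunction. Its \emph{amplitude} is
\[
a(\varphi):=u_*(r_1,\varphi)\quad\text{if }\alpha=\infty,\qquad
a(\varphi):=\lim_{r\to\infty}r^{1/2}e^{k_0r}u_*(r,\varphi)\quad\text{if }\alpha<\infty;
\]
the limit exists by Lemma~\ref{L:weighted}. The second condition is:
\begin{enumerate}
\item[(A2)] $a(\varphi)\ne0$ for every $\varphi$.
\end{enumerate}
For a sufficiently small $\delta>0$, we study
\[
\cR_{emb}:=\{\rho\in\cR;\ \cL+\rho\text{ has an eigenvalue in }(\lambda_0-\delta,\lambda_0+\delta)\}.
\]
A subset of $\cR$ is a $C^1$ (or analytic) submanifold near $0$ if it agrees near $0$ with the graph of a $C^1$ (or real analytic) map from a closed subspace to its orthogonal complement.

\begin{Thm}\label{T:main}
Let $\theta\in C_0^\infty(B)$ satisfy (A1), let $0\le\alpha\le\infty$, and let $\delta>0$ be sufficiently small. The following are equivalent:
\begin{enumerate}
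\item[(a)] $\cR_{emb}$ is a $C^1$ submanifold of $\cR_\alpha$ near $0$;
\item[(b)] $\cR_{emb}$ is an analytic submanifold of $\cR_\alpha$ near $0$, of infinite dimension and codimension;
\item[(c)] $\alpha\ge2$ and (A2) holds.
\end{enumerate}
\end{Thm}

The theorem of \cite{DMS11} is contained in the implication (c)$\Rightarrow$(b) for radial $\theta$, $\alpha=\infty$ and $\sigma=1/2$. This implication holds for many more potentials.

\begin{Thm}\label{T:suff}
Assume (A1), (A2) and one of the following:
\begin{enumerate}
\item[(i)] $2\le\alpha\le\infty$ and $\theta\in\cR_\alpha$;
\item[(ii)] $\alpha=\infty$, $\cR_\infty$ is one of the first two spaces above, $\theta|_B\in\cR_\infty$, and outside $B$ the potential is a radial function $\theta\in C^1[r_1,\infty)$ with $\theta(r)\to0$ and $\int_{r_1}^\infty|\theta'|\,dr<\infty$.
\end{enumerate}
Then (b) holds for all small $\delta$. For small $\rho\in\cR_{emb}$, the eigenvalue in $(\lambda_0-\delta,\lambda_0+\delta)$ is unique, simple, and analytic in $\rho$.
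\end{Thm}

Below the Gaussian threshold, smoothness is lost through the motion of the eigenvalue.

\begin{Thm}\label{T:fix}
Let $0\le\alpha<2$, and let $\theta\in\cR_\alpha$ satisfy (A1) and (A2). Then
\[
\cR_{fix}:=\{\rho\in\cR;\ \lambda_0\text{ is an eigenvalue of }\cL+\rho\}
\]
is an analytic submanifold near $0$, of infinite dimension and codimension. If $\alpha=0$ and $\delta$ is small, then $\cR_{emb}$ is a topological manifold near $0$, locally homeomorphic to $\R\times\cR_{fix}$.
\end{Thm}

We next check that both alternatives in (A2) occur. Here and later we use unique continuation: a solution of $|\Delta^2u|\le C|u|$ in $\R^2$ that vanishes on an open set is zero \cite{Pr60}.

\begin{Lem}\label{L:ex}
For large $r_1$, there is a nonradial $\theta\in C_0^\infty(B)$ that satisfies (A1) and (A2) for every $\alpha$. There is also a $\theta\in C_0^\infty(B)$ that satisfies (A1) and violates (A2) for every $\alpha$.
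\end{Lem}

\begin{proof}
For the first example, let $u>0$ be smooth and equal to $K_0(r)+\frac12K_2(r)\cos2\varphi$ for large $r$. For the second, let $u=\zeta(r)x_1$, where $\zeta>0$ is smooth, constant near $0$, and equal to $K_1(r)/r$ for large $r$. In both cases $\theta:=1-\Delta^2u/u$ belongs to $C_0^\infty$, and $\cL u=u$. It suffices to make the eigenvalue simple by changing $u$ on a compact set. (A simple eigenvalue of a radial potential has a radial eigenfunction.)

By Lemma~\ref{L:disc} below, the multiplicity is finite and every eigenfunction satisfies $\Delta u_1=u_1$ for large $r$. Suppose that $u_1$ is a real eigenfunction independent of $u$, and let $q=u_1/u$. On a far-out infinite sector $\Sigma$ where $u>0$,
\[
(\Delta^2-1)(uq^2)=2(\Delta+1)f,\qquad f:=u|\nabla q|^2\ge0 .
\]
If this expression vanished on $\Sigma$, the mean of $f$ over a circle of radius $3$ would be $J_0(3)<0$ times its value at the centre. Then $q$ would be constant on an open set, contrary to unique continuation. Hence there is a real $\psi\in C_0^\infty(\Sigma)$ with $\int uq^2(\Delta^2-1)\psi\ne0$. For small $t$, the potential
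\[
\theta_t:=\theta-t\,\frac{(\Delta^2-1)\psi}{u+t\psi}
\]
has the eigenfunction $u+t\psi$ with eigenvalue $1$. By Lemma~\ref{L:disc}, and property (P3) in particular, all its normalized eigenfunctions with eigenvalue $1$ lie within $O(t)$ of the original eigenspace. If the multiplicity did not drop along some sequence $t\to0$, then $u_1$ would therefore be a limit of such eigenfunctions $u_{1,t}$. Dividing the identity $\int(\theta_t-\theta)u_{1,t}u_1=0$ by $t$ would contradict the choice of $\psi$. So the multiplicity drops, and finitely many steps complete the proof.
\end{proof}

Our proofs do not use the spatial dynamics of \cite{DMS11}. The factorization $\Delta^2-k^4=(\Delta+k^2)(\Delta-k^2)$, which is used there in the far field, turns the eigenvalue problem on the whole plane into an overdetermined second-order equation. A Carleman estimate makes this equation semi-Fredholm, and it controls the dependence on $k$ when $\alpha\ge2$.

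For the converse, we show that the tangent spaces cannot vary continuously. Approximate conormal vectors are products of the eigenfunction with solutions of the Helmholtz equation. For $1\le\alpha<\infty$, they can be concentrated at a large distance $R$ with radial width $R^{1-\alpha/2}$. A change of the eigenvalue changes the decay rate of the eigenfunction, which distorts these vectors by a fixed amount if their widths are unbounded. Moving a zero of the amplitude has the same effect.

Section~\ref{S:form} introduces the second-order formulation. Sections~\ref{S:far} and~\ref{S:long} establish it for decaying perturbations and for long-range potentials. Theorems~\ref{T:suff} and~\ref{T:fix} are proved in section~\ref{S:LS}, and Theorem~\ref{T:main} in section~\ref{S:nec}. Section~\ref{S:concl} lists what remains open.

\section{Second-order formulation}\label{S:form}

For $k>0$, let $G_k:=(k^2-\Delta)^{-1}$, which is convolution with $\frac1{2\pi}K_0(k|x|)$. Recall that
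\begin{equation}\label{E:K0}
|K_0(z)|\le C|z|^{-1/2}e^{-\operatorname{Re}z},\qquad \operatorname{Re}z>0 .
\end{equation}
With $w=(k^2-\Delta)u$, the equation $(\Delta^2+V)u=k^4u$ for $u\in H^4(\R^2)$ becomes
\begin{equation}\label{E:second}
(\Delta+k^2)w=Vu,\qquad u=G_kw,\qquad w\in H^2(\R^2).
\end{equation}

We record three elementary facts. First, suppose that $w\in H^2(\R^2)$, $f=(\Delta+k^2)w$ and $\jp xf\in L^2$. Then the angular Fourier coefficients satisfy
\begin{equation}\label{E:volterra}
w_\ell(r)=\int_r^\infty \mathsf g_\ell(r,r')f_\ell(r')\,r'dr',\qquad
\mathsf g_\ell(r,r'):=\frac\pi2\bigl(J_\ell(kr)Y_\ell(kr')-Y_\ell(kr)J_\ell(kr')\bigr).
\end{equation}
Indeed, the integral is a solution of size $o(r^{-1/2})$, and adding a nonzero combination of $J_\ell$ and $Y_\ell$ to it gives a function outside $L^2(r\,dr)$.

Second, if $u\in L^2$ and $(\cL-\lambda)u\in L^2$ in the sense of distributions, then $u\in H^4$. This is because $\theta\in L^2+L^\infty$ gives $\theta u\in L^1+L^2\subset H^{-2}$, so that $u\in H^2\subset L^\infty$ and $\theta u\in L^2$.

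Third, interpolation shows that $C^1(\overline B)$ acts boundedly on $\cR_\infty$ by multiplication, and that
\begin{equation}\label{E:Rinf}
H^1_0(B)\subset\cR_\infty\subset L^2([0,r_1];H^\sigma(S^1),r\,dr),\qquad
\|f\|_{\cR_\infty}\le C\|f\|_{L^2}^{1-\sigma}\|f\|_{H^1}^\sigma\quad(f\in H_0^1(B)).
\end{equation}
For the first two choices of $\cR_\infty$, we may replace $H^1_0(B)$ by $H^1(B)$.

The following definition collects what the Lyapunov--Schmidt argument needs. Put
\[
g_k(x):=\jp x^{-1/2}e^{-k\jp x},
\]
and let $\Omega=\R^2$ if $\alpha<\infty$ and $\Omega=B$ if $\alpha=\infty$.

\begin{Def}
Let $I$ be an open interval containing $k_0$, or $I=\{k_0\}$. A \emph{reduction over $I$} consists of a Hilbert space $W$, bounded injective operators $U(k):W\to L^2(\R^2)$ with range in $H^4(\R^2)$, and bounded operators $A(\rho,k):W\to\cR$. They depend analytically on $(\rho,k)\in\cR\times I$ in operator norm and satisfy:
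\begin{enumerate}
\item[(P1)] $(\cL+\rho-k^4)U(k)y=g_kA(\rho,k)y$, where $g_k$ is replaced by $1$ if $\alpha=\infty$;
\item[(P2)] every eigenfunction of $\cL+\rho$ with eigenvalue $k^4$ lies in $\Ran U(k)$;
\item[(P3)] $A_0:=A(0,k_0)$ has finite-dimensional kernel and closed range of infinite codimension;
\item[(P4)] $\Ran U(k_0)$ contains every $\psi\in H^4$ with compact support in $\Omega$ and $\Delta^2\psi\in\cR$.
\end{enumerate}
\end{Def}

Compact perturbations preserve the semi-Fredholm property and the index \cite[Theorem IV.5.26]{Ka76}. In particular, they preserve (P3).

\begin{Lem}\label{L:disc}
Let $\alpha=\infty$ and $\theta\in\cR$. Then
\[
W:=\{w\in H^2_0(B);\ \Delta w\in\cR\},\qquad U(k):=G_k,\qquad A(\rho,k):=-(\Delta+k^2)+(\theta+\rho)G_k,
\]
with the graph norm on $W$, form a reduction over $(0,\infty)$.
\end{Lem}

\begin{proof}
Analyticity, (P1) and (P4) are immediate. For an eigenfunction, \eqref{E:second} and \eqref{E:volterra} show that $w=0$ outside $B$. Thus $w\in H_0^2(B)$ and $\Delta w=(\theta+\rho)u-k^2w\in\cR$, which is (P2). The operator $\Delta:W\to\cR$ is bounded below, since $\|w\|_{H^2}\le C\|\Delta w\|_{L^2}$, and its range is annihilated by all harmonic polynomials. Finally, $A_0+\Delta$ is compact, because the embeddings $H_0^2(B)\subset H^1_0(B)$ and $H^4(B)\subset C^1(\overline B)$ are. This gives (P3).
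\end{proof}

\section{Estimates for the far field}\label{S:far}

In this section $\alpha<\infty$. From now on, a dot over a function of $r$ denotes $r\,d/dr$. The first lemma is a Carleman estimate of a classical kind; compare \cite{Ka59,Ag75}. We prove it because we need its precise dependence on the weight.

\begin{Lem}\label{L:carleman}
Let $k>0$, $R\ge1$ and $\Psi\in C^3[R,\infty)$. Suppose that $\beta:=\dot\Psi$ satisfies $\beta>0$, $\dot\beta\ge0$ and $\ddot\beta\le\beta\dot\beta+k^2r^2$. If $w\in H^2(\R^2)$, $f=(\Delta+k^2)w$ and $\jp xf\in L^2$, then
\[
\int_{r>R+1}\Bigl[\Bigl(k^2+\frac{\beta\dot\beta}{r^2}\Bigr)|e^\Psi w|^2+\beta|\partial_r(e^\Psi w)|^2\Bigr]dx
\le\int_{r>R}\frac{r^2}{\beta}|e^\Psi f|^2dx+C\|w\|^2_{H^1(B_{R+1})}.
\]
The constant $C$ depends only on $R$ and on an upper bound for $e^{2\Psi}/\beta$ on $[R,R+1]$.
\end{Lem}

\begin{proof}
Suppose first that $w_\ell$ has compact support in $(R,\infty)$. Then $z=e^\Psi w_\ell$ satisfies
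\[
\ddot z-2\beta\dot z+(Q-\ell^2)z=r^2e^\Psi f_\ell,\qquad Q:=\beta^2-\dot\beta+k^2r^2,
\]
and $\dot Q\ge\beta\dot\beta+k^2r^2$. Multiply by $-\dot{\bar z}$, take real parts and integrate:
\[
\int\bigl(2\beta|\dot z|^2+\tfrac12\dot Q|z|^2\bigr)\frac{dr}r
\le\int\Bigl(\beta|\dot z|^2+\frac{r^4}{4\beta}|e^\Psi f_\ell|^2\Bigr)\frac{dr}r .
\]
In general, replace $f_\ell$ by $f_\ell1_{\{r<n\}}$ in \eqref{E:volterra}. The resulting functions vanish for $r>n$ and converge to $w_\ell$ in $C^1_{loc}(0,\infty)$. Multiply them by a cutoff that vanishes near $R$ and equals $1$ for $r\ge R+1$, and apply the last inequality. Fatou's lemma and summation over $\ell$ give the result, with the $H^1$ term coming from the cutoff.
\end{proof}

Exponential decay rates for higher-order operators are studied in \cite{HS15}. We need a bound at the critical rate itself, and we obtain it with approximate weights in the manner of \cite{FH82}. Since $s>1$ and $\jp x\le\jp{x'}+|x-x'|$,
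\begin{equation}\label{E:int}
\sup_x\int\frac{\jp x}{|x-x'|}\,\jp{x'}^{-2s}\,dx'<\infty .
\end{equation}

\begin{Lem}\label{L:decay}
If $V\in\cR_0$, $k>0$ and $u\in H^4(\R^2)$ solves $(\Delta^2+V)u=k^4u$, then $|u|\le Cg_k$.
\end{Lem}

\begin{proof}
Suppose that $|u|\le C\jp x^{-j}$ for some $j\ge0$; this holds for $j=0$. Lemma~\ref{L:carleman} with $\Psi=(j+s-1)\log r$ gives $\jp x^{j+s-1}w\in L^2$, and hence $|u|=|G_kw|\le C\jp x^{-(j+s-1)}$. So $u$ decays faster than any power.

For $0<\epsilon<k$, let $E:=(1+\epsilon r)^{k/\epsilon}$ and $N_\epsilon:=\sup\jp x^{1/2}E|u|<\infty$. The constants below do not depend on $\epsilon$. Take $e^\Psi=E(1+\epsilon r)^{-1/2}r^s$. Then $\beta=s+(k-\epsilon/2)r/(1+\epsilon r)$, $\dot\beta\ge0$ and $\ddot\beta\le kr$. Lemma~\ref{L:carleman} applies with $R=\max(1,1/k)$, and $r^2/\beta\le2r(1+\epsilon r)/k$. Therefore
\[
M_\epsilon:=\|E(1+\epsilon r)^{-1/2}\jp x^sw\|_{L^2}\le C\|\jp x^{s+1/2}EVu\|_{L^2}+C\|w\|_{H^1}.
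\]
By \eqref{E:K0} and the Cauchy--Schwarz inequality,
\[
N_\epsilon^2\le CM_\epsilon^2\,\sup_x\int\frac{\jp x}{|x-x'|}\,e^{-2k|x-x'|}\,\frac{E(x)^2}{E(x')^2}\,\frac{1+\epsilon|x'|}{\jp{x'}^{2s}}\,dx' .
\]
We have $E(x)/E(x')\le\exp\bigl(k|x-x'|/(1+\epsilon|x'|)\bigr)$. The region $|x'|\le1/\epsilon$ thus contributes a bounded amount by \eqref{E:int}. Elsewhere the integrand is at most $C(1+|x-x'|^{-1})e^{-k|x-x'|}$. Hence, for every $R'$,
\[
N_\epsilon\le CM_\epsilon\le C\|V1_{\{r>R'\}}\|_{\cR_0}N_\epsilon+C(R').
\]
Choose $R'$ so large that the first term can be absorbed, and let $\epsilon\to0$.
\end{proof}

\begin{Lem}\label{L:weighted}
Let $\alpha<\infty$ and $\theta\in\cR$. There is a reduction over $\{k_0\}$, and over $(0,\infty)$ if $\alpha\ge2$, with $|U(k_0)y|\le C\|y\|_Wg_{k_0}$. The limit defining $a$ exists uniformly in $\varphi$. If $w_*:=(k_0^2-\Delta)u_*$ has compact support, then
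\begin{equation}\label{E:amp}
a(\varphi)=(8\pi k_0)^{-1/2}\int e^{k_0(x_1\cos\varphi+x_2\sin\varphi)}w_*(x)\,dx .
\end{equation}
\end{Lem}

\begin{proof}
Define
\[
P_k:=g_k^{-1}(\Delta+k^2)g_k,\qquad \mathcal B_k:=g_k^{-1}G_kg_k,\qquad
W_k:=\{y;\ \jp x^{-1/2}y\in\cR,\ P_ky\in\cR\},
\]
and set $W:=W_{k_0}$, $U(k):=G_kg_k$ and $A(\rho,k):=-P_k+(\theta+\rho)\mathcal B_k$. If $y\in W_k$, then $g_ky\in H^2(\R^2)$. Properties (P1) and (P4) are clear.

\emph{The operator $P_k$.} Let $\mu:=\max(1,\alpha)$ and $\Psi:=\Phi+kr+\frac{\mu-1}2\log r$. For large $r$, each of $\beta$, $\dot\beta$, $\ddot\beta$ is comparable to $r^\mu$, and $r^2e^{2\Psi}/\beta$ is comparable to $e^{2\Phi}g_k^{-2}$. Since $e^\Psi\partial_rw=\partial_r(e^\Psi w)-\beta r^{-1}e^\Psi w$, Lemma~\ref{L:carleman} yields, for some $R$,
\begin{equation}\label{E:main}
\|\jp x^{3\mu/2-2}y\|_\cR+\|\jp x^{\mu/2-1}\partial_ry\|_\cR\le C\bigl(\|P_ky\|_\cR+\|y\|_{H^1(B_R)}\bigr)
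\end{equation}
whenever $g_ky\in H^2$ and $P_ky\in\cR$. If $u$ is an eigenfunction of $\cL+\rho$ with eigenvalue $k^4$ and $y=w/g_k$, then $P_ky=(\theta+\rho)u/g_k\in\cR$ by Lemma~\ref{L:decay}. So $y\in W_k$ by \eqref{E:main}.

Now $P_k-P_{k_0}=c_1\partial_r+c_0$, where $c_0$ and $c_1$ are polynomials in $k$ whose coefficients are bounded functions of $x$. If $\alpha\ge2$, then \eqref{E:main} controls both $y$ and $\partial_ry$ in $\cR$. In that case $W_k=W$ for all $k>0$, and $P_k:W\to\cR$ is a polynomial in $k$. This proves (P2) in both cases.

\emph{The operator $\mathcal B_k$.} By \eqref{E:K0}, the square of its kernel is bounded in modulus by $C\jp x/(\jp{x'}|x-x'|)$, locally uniformly in $\operatorname{Re}k>0$. By \eqref{E:int}, $\mathcal B_k$ is bounded from $L^2(\jp x^{2s-1}dx)\supset W$ to $L^\infty$, and it is analytic in $k$. This gives the analyticity of $A$ and $U$ and the bound on $U(k_0)$.

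If $y$ has compact support, the asymptotics of $K_0$ show that $\mathcal B_{k_0}y$ converges uniformly in $\varphi$ as $r\to\infty$, with the limit \eqref{E:amp} for $g_{k_0}y$ in place of $w_*$. By density, a uniform limit exists for all $y\in W$.

\emph{Property (P3).} By \eqref{E:main} and the compactness of $W\to H^1(B_R)$, the operator $P_{k_0}$ has closed range and finite-dimensional kernel. Its range is annihilated by all the functions $g_{k_0}J_\ell(k_0r)e^{i\ell\varphi}$. If $y_n$ is bounded in $W$, then $\mathcal B_{k_0}y_n$ is bounded in $L^\infty$ and in $H^2_{loc}$, so a subsequence converges pointwise. By dominated convergence, $\theta\mathcal B_{k_0}:W\to\cR$ is compact.
\end{proof}

\section{Long-range potentials}\label{S:long}

In this section $\theta$ is as in Theorem~\ref{T:suff}(ii). Let $D_\ell:=\partial_r^2+r^{-1}\partial_r-\ell^2r^{-2}$. By the Cauchy data of a function $u(r)$ we mean $(u,u',w,w')(r_1)$, where $w=(k_0^2-D_\ell)u$. Let $c_\ell^0$ be the Cauchy data of $K_\ell(k_0r)/K_\ell(k_0r_1)$.

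\begin{Lem}\label{L:ode}
For $\lambda$ in a complex neighbourhood of $\lambda_0$ independent of $\ell$, the equation $(D_\ell^2+\theta-\lambda)u=0$ has a nonzero solution $u_\ell(\cdot\,;\lambda)\in L^2([r_1,\infty),r\,dr)$. This solution and its Cauchy data $c_\ell(\lambda)$ are analytic in $\lambda$. For real $\lambda$, it is real and spans the space of $L^2$ solutions. There is an $\ell_0$ such that, uniformly in $|\ell|\ge\ell_0$ and $\lambda$,
\begin{equation}\label{E:cauchy}
\|u_\ell\|_{L^2}\le C,\qquad c_\ell(\lambda)-c_\ell^0=\bigl(0,O(1),O(1),O(|\ell|)\bigr).
\end{equation}
\end{Lem}

\begin{proof}
We may take $\ell\ge0$. Let $\lambda$ be real, and write the equation as a first-order system for $r^{1/2}u$, $r^{1/2}D_\ell u$ and their derivatives. Up to an integrable term, the matrix has integrable derivative and the distinct eigenvalues $\varepsilon(\lambda-\theta)^{1/4}$, $\varepsilon^4=1$, for large $r$. The differences of their real parts vanish identically or stay away from zero. Levinson's theorem \cite[Chapter~3, Theorem~8.1]{CL55} gives a basis of solutions $r^{-1/2}\exp\bigl(\varepsilon\int^r(\lambda-\theta)^{1/4}\bigr)(1+o(1))$. Hence the $L^2$ solutions form a line.

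To construct $u_\ell$, we work on an interval $[r_*,\infty)$ with the norm $\sup|f|/m$, where
\[
m(r):=\frac{K_\ell(k_0r/2)}{K_\ell(k_0r_*/2)}\ \ge\ m^0(r):=\frac{K_\ell(k_0r)}{K_\ell(k_0r_*)} .
\]
Let $\mathcal S$ be the inverse of $k_0^2-D_\ell$ with a Dirichlet condition at $r_*$. It preserves positivity and $\mathcal Sm=\frac4{3k_0^2}(m-m^0)$, so $\|\mathcal S\|\le4/(3k_0^2)$.

Let $\mathcal V$ be the integral operator in \eqref{E:volterra} with $k=k_0$. We claim that
\begin{equation}\label{E:sonin}
|\mathsf g_\ell(r,r')|\le\ell^{-1}\sinh\bigl(\ell\log(r'/r)\bigr),\qquad r'\ge r,
\end{equation}
where the right side means $\log(r'/r)$ for $\ell=0$. As a function of $r'$, the kernel solves $\ddot{\mathsf g}+Q\mathsf g=0$ with $Q=k_0^2r'^2-\ell^2$ and initial values $0,1$. Up to its first critical point, \eqref{E:sonin} follows by comparison with $\ddot{\mathsf g}=\ell^2\mathsf g$. From there on $Q$ is positive and increasing, so $\mathsf g^2+\dot{\mathsf g}^2/Q$ decreases. This proves the claim.

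The right side of \eqref{E:sonin} is the corresponding kernel for $D_\ell$, and $D_\ell m=k_0^2m/4$. Therefore $\|\mathcal V\|\le4/k_0^2$. Since $r^\ell m$ decreases, \eqref{E:sonin} also gives $\|\mathcal V1_{\{r<R\}}\|\le R^2/(4\ell)$ for $\ell\ge1$. We solve
\[
u=m^0+\mathcal Sw,\qquad w=\mathcal V\bigl[(\theta+\lambda_0-\lambda)u\bigr].
\]
Choose $R$ and the neighbourhood of $\lambda_0$ so that $|\theta+\lambda_0-\lambda|\le\lambda_0/32$ for $r\ge R$. The operator $\mathcal S\mathcal V(\theta+\lambda_0-\lambda)$ then has norm at most $1/2$ in two cases: for $r_*=r_1$ and $\ell\ge\ell_0$, with $\ell_0\ge2$ large, and for $r_*=R$ and any $\ell$. We use the second case for $\ell<\ell_0$ and continue the solution to $r_1$ by the differential equation. The Neumann series gives analyticity.

For $\ell\ge\ell_0$ we have $u(r_1)=1$ and $|u|+|w|\le Cm\le C(r_1/r)^2$. On $[r_1,2r_1]$ the equation gives $\ddot w=O(\ell^2)$, so $w'(r_1)=O(\ell)$ by interpolation. Finally, $|\mathcal Sw|\le C(m-m^0)$ implies $|(u-m^0)'(r_1)|\le C(m-m^0)'(r_1)$. This is bounded because $K_\ell'(z)/K_\ell(z)=-\ell/z-K_{\ell-1}(z)/K_\ell(z)$ and $0<K_{\ell-1}\le K_\ell$.
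\end{proof}

\begin{Lem}\label{L:long}
In the situation of Theorem~\ref{T:suff}(ii), there is a reduction over an open interval.
\end{Lem}

\begin{proof}
Let $\Gamma u:=(u,\partial_ru,w,\partial_rw)|_{r=r_1}$, where $w=(k_0^2-\Delta)u$. For $j=4,5$, this maps $H^j(B)$ onto
\[
\mathcal C^j:=(H^{j-1/2}\times H^{j-3/2}\times H^{j-5/2}\times H^{j-7/2})(S^1),
\]
with a common bounded right inverse $\Gamma^\dagger$. The map $w\mapsto G_{k_0}w|_B$ is a bijection from $H_0^2(B)$ onto the set of $u\in H^4(B)$ with $(\Gamma u)_\ell\in\mathbb Cc_\ell^0$ for all $\ell$. Indeed, for such $u$ we have $w\in H_0^2(B)$. Each Fourier coefficient of $u-G_{k_0}w$ is then a multiple of $I_\ell(k_0r)$ with Cauchy data in $\mathbb Cc^0_\ell$, and so it vanishes.

For $|\ell|\ge\ell_0$, let $M_\ell(\lambda):=1+(c_\ell(\lambda)-c_\ell^0)e_1^T$, where $e_1$ is the first basis vector of $\mathbb C^4$. This matrix maps $c_\ell^0$ to $c_\ell(\lambda)$ and has inverse $2-M_\ell(\lambda)$. For the other $\ell$, choose any invertible matrices $M_\ell=M_{-\ell}$ that map $c_\ell^0$ to $c_\ell(\lambda)$, are analytic near $\lambda_0$, and are real for real $\lambda$. By \eqref{E:cauchy}, the multiplier $M(\lambda)$ is an automorphism of $\mathcal C^4$, and $M(\lambda)-1:\mathcal C^4\to\mathcal C^5$ is bounded and analytic. Hence
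\[
T(\lambda):=1+\Gamma^\dagger(M(\lambda)-1)\Gamma
\]
is an automorphism of $H^4(B)$, with inverse $1+\Gamma^\dagger(M^{-1}-1)\Gamma$. It satisfies $\Gamma T=M\Gamma$, and $T-1$ maps into $H^5(B)$.

Take $W$ as in Lemma~\ref{L:disc}. Define $U(k)w$ as $T(k^4)G_{k_0}w$ in $B$, and as $\sum_\ell(G_{k_0}w)_\ell(r_1)u_\ell(r;k^4)e^{i\ell\varphi}$ outside $B$. This is an $L^2$ function, analytic in $k$. The Cauchy data match in every Fourier mode, so its bilaplacian can be computed separately on the two sides of the circle. Thus $U(k)w\in H^4(\R^2)$, and (P1) holds with
\[
A(\rho,k)w:=(\Delta^2+\theta+\rho-k^4)T(k^4)G_{k_0}w\quad\text{in }B .
\]
We have $\Delta^2G_{k_0}w=-(\Delta+k_0^2)w+\lambda_0G_{k_0}w$, and $H^1(B)\subset\cR$ is compact by \eqref{E:Rinf}. So $A(\rho,k)+\Delta$ is compact from $H_0^2(B)$ to $\cR$, which gives (P3). By Lemma~\ref{L:ode}, an eigenfunction equals $T(k^4)G_{k_0}w$ in $B$ for some $w\in H_0^2(B)$, and the equation then shows that $\Delta w\in\cR$. This gives (P2). Property (P4) holds because $T\psi=\psi$ when $\Gamma\psi=0$.
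\end{proof}

\section{Lyapunov--Schmidt reduction}\label{S:LS}

Assume (A1) and fix a reduction over $I$. Write $u_*=U(k_0)y_*$, so that $\ker A_0=\R y_*$, and let $W^\perp$ be the orthogonal complement of $y_*$. Put $b:=u_*/g_{k_0}$ if $\alpha<\infty$, and $b:=u_*$ if $\alpha=\infty$.

\begin{Lem}\label{L:close}
Let $(\rho,k)\in\cR\times I$ be close to $(0,k_0)$. If $k^4$ is an eigenvalue of $\cL+\rho$, then it is simple and has an eigenfunction $U(k)(y_*+y)$ with $y\in W^\perp$ and $\|y\|\le C(\|\rho\|+|k-k_0|)$.
\end{Lem}

\begin{proof}
Any real eigenfunction has the form $U(k)(cy_*+y)$, with $y\in W^\perp$ and $A(\rho,k)(cy_*+y)=0$. By (P3),
\[
\|y\|\le C\|A_0(cy_*+y)\|\le C(\|\rho\|+|k-k_0|)(|c|+\|y\|).
\]
So $c\neq0$ for every eigenfunction, and both claims follow.
\end{proof}

Hypothesis (A2) enters through the following transversality property.

\begin{Lem}\label{L:trans}
If (A2) holds, then $\cR=\Ran A_0+b\cR$.
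\end{Lem}

\begin{proof}
By (A2), there are discs $B''\Subset B'\Subset\Omega$ such that $|b|\ge c>0$ on $\Omega\setminus B''$. We claim that $\cL-\lambda_0:H^4(B')\to L^2(B')$ is onto. It is a compact perturbation of the surjection $\Delta^2$, so its range is closed. A function orthogonal to the range, extended by zero, solves $(\cL-\lambda_0)v=0$ in $\R^2$. By (A1) it is a multiple of $u_*$. It vanishes outside $B'$, so it is zero.

Given $f\in\cR$, solve $(\cL-\lambda_0)\psi_0=g_{k_0}f$ in $B'$, omitting $g_{k_0}$ if $\alpha=\infty$. Let $\psi=\eta\psi_0$, where $\eta\in C_0^\infty(B')$ equals $1$ near $\overline{B''}$. Since $[\Delta^2,\eta]\psi_0\in H^1_0(B')$, we have $\Delta^2\psi\in\cR$. By (P4), $\psi=U(k_0)y$ for some $y\in W$. Then $f-A_0y\in\cR$ vanishes near $\overline{B''}$, so it can be divided by $b$ in $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:suff}]
Lemmas~\ref{L:disc}, \ref{L:weighted} and~\ref{L:long} provide a reduction over an open interval. Consider the analytic map
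\[
\mathcal F:\cR\times W^\perp\times I\to\cR,\qquad \mathcal F(\rho,y,k):=A(\rho,k)(y_*+y).
\]
By (P1) and Lemma~\ref{L:close}, its zeros near $(0,0,k_0)$ correspond exactly to the eigenvalues near $\lambda_0$ for small $\rho$. At $(0,0,k_0)$, the derivative $D_\rho\mathcal F$ is multiplication by $b$.

The derivative $D_{(y,k)}\mathcal F$ is injective. To see this, let $(y_1,k_1)$ lie in its kernel. Differentiating (P1) in this direction gives $(\cL-\lambda_0)u_1=4k_0^3k_1u_*$ for some $u_1\in L^2$, and hence $u_1\in H^4$. Pairing with $u_*$ gives $k_1=0$. Then $A_0y_1=0$, so $y_1=0$.

The range $\mathcal E$ of $D_{(y,k)}\mathcal F$ is the sum of $\Ran A_0$ and a line, so it is closed and has infinite codimension. Let $\Pi$ be the orthogonal projection onto $\mathcal E$. The analytic implicit function theorem solves $\Pi\mathcal F=0$ uniquely for $y=y(\rho)$ and $k=k(\rho)$. Near $0$, the set $\cR_{emb}$ is therefore the zero set of
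\[
\mathcal G(\rho):=(1-\Pi)\mathcal F(\rho,y(\rho),k(\rho))\in\mathcal E^\perp .
\]
Its derivative $\mathcal G'(0)\rho=(1-\Pi)(b\rho)$ is onto by Lemma~\ref{L:trans}. So the zero set is an analytic submanifold of infinite codimension.

By (P4), $\ker\mathcal G'(0)$ contains $(\cL-\lambda_0)\psi/u_*$ for every $\psi\in C_0^\infty(\Omega\setminus\overline{B'})$. This expression determines $\psi$, because $u_*$ does not have compact support in $\Omega$. Hence the dimension is infinite. The eigenvalue is $k(\rho)^4$, and it is simple by Lemma~\ref{L:close}.
\end{proof}

For $\alpha<2$ we handle the variation of $k$ by scaling. Let $V^t(x):=t^4V(tx)$. If $u$ is an eigenfunction for the potential $V$ with eigenvalue $k^4$, then $u(t\,\cdot)$ is one for $V^t$ with eigenvalue $(tk)^4$. These dilations form a strongly continuous group on $\cR_0$. The next lemma does not use (A2).

\begin{Lem}\label{L:lip}
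Let $\theta\in\cR_0$ satisfy (A1), and let $\delta$ be small. For small $\rho\in\cR_0$, the operator $\cL+\rho$ has at most one eigenvalue in $(\lambda_0-\delta,\lambda_0+\delta)$. Where it exists, this eigenvalue is a Lipschitz function of $\rho$, and a suitably normalized eigenfunction $u$ tends to $u_*$ uniformly as $\rho\to0$. If $\theta\in C_0^\infty(B)$, then $\sup_B|u-u_*|\le C\|\rho\|_{\cR_0}$.
\end{Lem}

\begin{proof}
Let $\lambda=k^4$ be such an eigenvalue, and put $t=k_0/k$. Apply Lemmas~\ref{L:weighted} and~\ref{L:close}, with $\alpha=0$, to the perturbation $(\theta+\rho)^t-\theta$. After normalization,
\begin{equation}\label{E:dil}
|u(tx)-u_*(x)|\le C\bigl(\|\rho\|_{\cR_0}+\|\theta^t-\theta\|_{\cR_0}\bigr)g_{k_0}(x).
\end{equation}
Thus $u\to u_*$ in $L^2\cap L^\infty$ as $(\rho,k)\to(0,k_0)$. For two such triples $(\rho,\lambda,u)$ and $(\tilde\rho,\tilde\lambda,\tilde u)$, the identity
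\[
(\lambda-\tilde\lambda)\int u\tilde u=\int(\rho-\tilde\rho)u\tilde u
\]
gives $|\lambda-\tilde\lambda|\le C\|\rho-\tilde\rho\|_{\cR_0}$. In particular $|t-1|\le C\|\rho\|_{\cR_0}$. If $\theta\in C_0^\infty$, then $\|\theta^t-\theta\|_{\cR_0}\le C|t-1|$, and the last claim follows from \eqref{E:dil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fix}]
For the first claim, repeat the proof of Theorem~\ref{T:suff} with the reduction over $\{k_0\}$, omitting the variable $k$. For $\alpha=0$, the map $(t,\rho)\mapsto(\theta+\rho)^t-\theta$ sends a neighbourhood of $(1,0)$ in $\R\times\cR_{fix}$ continuously into $\cR_{emb}$. Its local inverse is $\rho\mapsto(t,(\theta+\rho)^{1/t}-\theta)$, where $t^4\lambda_0$ is the eigenvalue of $\cL+\rho$. The inverse is continuous by Lemma~\ref{L:lip}.
\end{proof}

\section{Discontinuity of the tangent spaces}\label{S:nec}

Let $\theta\in C_0^\infty(B_{r_0})$, with $r_0<r_1$, satisfy (A1). By \eqref{E:volterra}, $w_*$ is supported in $B_{r_0}$, so $u_*=\sum c_\ell K_\ell(k_0r)e^{i\ell\varphi}$ for $r\ge r_0$. By unique continuation, some $c_\ell$ is nonzero. Hence, for every $\alpha$, the amplitude is not identically zero. It is also analytic in $\varphi$, so it has finitely many zeros.

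Let $\cR'$ be the dual of $\cR$ with respect to the pairing $\int fg\,dx$. In this section both spaces are complexified when needed. A \emph{test wave} is a family of solutions of $(\Delta+k^2)v_k=0$ near $\overline\Omega$, smooth in $(k,x)$ for $k$ near $k_0$. If $\alpha<\infty$, we also require $\sup_k(|v_k|+|\nabla v_k|)\in\cR'$. We write
\[
v:=v_{k_0},\qquad [v]:=\sup_{B_{r_0}}\bigl(|v_k|+|\partial_kv_k|\bigr)\big|_{k=k_0}.
\]

We compare $\theta$ with a nearby potential $\tilde\theta\in C_0^\infty(B_{r_0})$ that has a real eigenfunction $\tilde u$ with eigenvalue $\tilde\lambda\in(\lambda_0-\delta,\lambda_0+\delta)$. For a complex $\psi\in C_0^\infty(\Omega\setminus\overline{B_{r_0}})$ on whose support $\tilde u\ne0$, put
\begin{equation}\label{E:xi}
\xi:=(\Delta^2-\tilde\lambda)\psi/\tilde u .
\end{equation}
Producing perturbations by dividing by the eigenfunction is a familiar device; see \cite[\S8]{AHM11} and \cite[Lemma~1]{DMS11}.

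\begin{Lem}\label{L:key}
Suppose that $\cR_{emb}$ is a $C^1$ submanifold near $0$. There is a constant $C$ with the following property. For every $\varepsilon>0$ and all $\tilde\theta$ close enough to $\theta$ in $\cR$,
\[
\Bigl|\int\xi u_*v\,dx\Bigr|\le\bigl(\varepsilon\|u_*v\|_{\cR'}+C[v]\bigr)\|\xi\|_\cR
\]
for all test waves and all $\xi$ of the form \eqref{E:xi}.
\end{Lem}

\begin{proof}
Let $\rho\in\cR_{emb}$ be small, with eigenvalue $k^4$ and eigenfunction $u$ as in Lemma~\ref{L:lip}. Then
\[
\int(\theta+\rho)uv_k=\int v_k(\Delta+k^2)w=0 .
\]
The integration by parts is justified by $w\in H_0^2(B)$ if $\alpha=\infty$, and by $w\in g_kW_k\subset\cR$ and a cutoff otherwise. Subtracting the same identity for $\rho=0$ gives
\[
\int\rho uv_k=-\int\theta\,(uv_k-u_*v).
\]
Let $\xi_0$ belong to the tangent space $\mathcal T$ at $0$. Insert a curve $\rho=t\xi_0+o(t)$ in $\cR_{emb}$, divide by $t$ and let $t\to0$. Lemma~\ref{L:lip} yields
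\begin{equation}\label{E:T0}
\Bigl|\int\xi_0u_*v\Bigr|\le C[v]\,\|\xi_0\|_\cR .
\end{equation}
For real $\psi$, the potential $\tilde\theta-t(\Delta^2-\tilde\lambda)\psi/(\tilde u+t\psi)$ has the eigenfunction $\tilde u+t\psi$ with eigenvalue $\tilde\lambda$. So the real and imaginary parts of $\xi$ are tangent to $\cR_{emb}$ at $\tilde\theta-\theta$. The derivative of a $C^1$ map is continuous in norm, so $\operatorname{dist}(\xi,\mathcal T+i\mathcal T)\le\varepsilon\|\xi\|_\cR$ when $\tilde\theta$ is close to $\theta$. Apply \eqref{E:T0} to the orthogonal projection of $\xi$.
\end{proof}

We say that \emph{continuity fails} if there are a constant $c>0$ and potentials $\tilde\theta$ arbitrarily close to $\theta$, each of which admits a sequence of triples $(\psi,v,N)$ with
\begin{equation}\label{E:fail}
\|u_*v\|_{\cR'}\le N,\qquad [v]=o(N),\qquad \Bigl|\int\xi u_*v\,dx\Bigr|\ge cN\|\xi\|_\cR>0 .
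\end{equation}
By Lemma~\ref{L:key}, this rules out a $C^1$ submanifold. In the next three proofs, $k=k_0$ except in the definition of $v_k$. The symbol $o(\cdot)$ refers to the sequence, with $\tilde\theta$ fixed. The constants $c$, $C$ and those implicit in $\asymp$ do not depend on $\tilde\theta$.

\begin{Lem}\label{L:slow}
If $\alpha<2$, then continuity fails.
\end{Lem}

\begin{proof}
Take $\tilde\theta=\theta^t$ and $\tilde u=u_*(t\,\cdot)$, with $t>1$ close to $1$. Put $\tilde k=tk$ and $d=\tilde k-k>0$. We use $v_k=J_\ell(kr)e^{i\ell\varphi}$ and let $\ell\to\infty$. With
\[
S(r):=-\int_r^\infty\bigl(\ell^2/r'^2-k^2\bigr)_+^{1/2}dr',
\]
Kapteyn's inequality \cite[(9.1.60), (9.1.63)]{AS72} and the uniform large-order expansion \cite[Chapter~11, \S10]{Ol74} give
\begin{equation}\label{E:debye}
|J_\ell(kr)|\le e^{S}\quad(r>0),\qquad
J_\ell(kr)=(2\pi\dot S)^{-1/2}e^{S}(1+o(1))\quad\text{uniformly for }0<kr\le0.9\,\ell .
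\end{equation}

\emph{The size of $u_*v$.} The function $F:=S-kr-\Phi$ is concave in $\log r$. It attains its maximum at a point $R\to\infty$, where $\kappa:=S'(R)=k+\Phi'(R)$. Let $\mu=\max(1,\alpha)<2$. Then
\[
\kappa\asymp R^{\mu-1},\qquad \ell=R\sqrt{\kappa^2+k^2}\asymp R^\mu,\qquad \ell\ge\sqrt2\,kR .
\]
On $[R/2,5R/4]$ we therefore have $kr\le0.9\,\ell$, $\dot S\asymp\ell$ and $-\ddot F=k^2r^2/\dot S+kr+\ddot\Phi\asymp R^\mu$. Set $h:=R^{1-\mu/2}$, so that $h\to\infty$ and $h/R\to0$. Then $|F(r)-F(R)|\le C$ for $|r-R|\le h$. By concavity,
\[
F(r)\le F(R)-cR^\mu\min\bigl(|\log(r/R)|^2,|\log(r/R)|\bigr)\qquad(r>0).
\]
Use $|u_*|\le Cg_k$, the second part of \eqref{E:debye} on $[R/2,5R/4]$, and the first part elsewhere. This gives
\[
\|u_*v\|_{\cR'}\le N:=C(h/\ell)^{1/2}e^{F(R)} .
\]
Since $0\le zJ_\ell'(z)\le\ell J_\ell(z)$ for $0\le z\le\ell$, we also have $[v]\le C\ell e^{F(r_0)}=o(N)$.

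\emph{The tangent vector.} Fix a closed arc on which $a\ne0$. Let $y=(r-R)/h$, and let $\chi(y,\varphi)\ge0$ be a fixed nonzero smooth function supported where $|y|<1$ and $\varphi$ lies in this arc. Put
\[
\psi:=E\chi,\qquad E:=e^{-S(r)-d\,r-i\ell\varphi}.
\]
Because $S'^2=\ell^2/r^2-k^2$,
\[
E^{-1}\Delta E=\Delta-2(S'+d)\partial_r-\frac{2i\ell}{r^2}\partial_\varphi+2dS'+d^2-k^2-S''-\frac{S'+d}{r}.
\]
On the support of $\chi$ we have $S^{(j+1)}=O(\kappa R^{-j})$, $\ell/r^2=O(\kappa/R)$ and $\partial_r=h^{-1}\partial_y$. Since $h\to\infty$, it follows that
\[
E^{-1}\Delta E=2d\kappa+d^2-k^2+\kappa\mathcal N,
\]
where $\mathcal N$ is a differential operator in $(y,\varphi)$ whose coefficients tend to zero in $C^2$. Hence
\[
(\Delta^2-\tilde k^4)\psi=E\bigl(p\chi+o(\kappa^2)\bigr),\qquad
p:=(2d\kappa+d^2-k^2)^2-\tilde k^4=4d(\kappa+\tilde k)(d\kappa-k\tilde k).
\]
If $\alpha\le1$, then $\kappa$ is bounded, and if $\alpha>1$, then $\kappa\to\infty$. In both cases $\liminf|p|/\kappa^2>0$ for each small $d$. Thus $(\Delta^2-\tilde k^4)\psi=pE(\chi+o(1))$.

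On the support of $\chi$ we have $u_*/\tilde u=e^{d\,r}(t^{1/2}+o(1))$ and $|\tilde u|\ge cR^{-1/2}e^{-\tilde kr}$. The area of the support is comparable to $hR$. By \eqref{E:debye},
\[
\Bigl|\int\xi u_*v\Bigr|\ge c|p|\ell^{-1/2}hR,\qquad \|\xi\|_\cR\le C|p|h^{1/2}R\,e^{-F(R)} .
\]
These bounds give \eqref{E:fail}.
\end{proof}

Suppose now that $a(\varphi_0)=0$. We obtain $\tilde\theta$ and $\tilde u$ by rotating $\theta$ and $u_*$ through a small angle $\varphi_1\ne0$. Then $\tilde\lambda=\lambda_0$ and $a_1:=a(\varphi_0+\varphi_1)\ne0$. Choose Cartesian coordinates whose $x_1$-axis points in the direction $\varphi_0+\varphi_1$. In these coordinates, $\tilde u$ does not depend on $\varphi_1$. Its amplitude $\tilde a$ vanishes at $\varphi=0$, where the amplitude of $u_*$ equals $a_1$.

\begin{Lem}\label{L:infty}
If $2\le\alpha<\infty$ and (A2) is violated, then continuity fails.
\end{Lem}

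\begin{proof}
\emph{The nodal set of $\tilde u$.} By \eqref{E:amp}, $\tilde a$ is entire. Let $m\ge1$ be the order of its zero at $0$, so that $|\tilde a(iz)|\le C|z|^me^{kr_0\cosh z}$ for real $z$. For $x_1>0$ we have $K_0(k|x|)=\frac12\int_\R e^{-k(x_1\cosh z+ix_2\sinh z)}dz$. Hence, for $x_1>r_0$,
\[
f(x):=e^{kx_1}\tilde u(x)=\Bigl(\frac k{2\pi}\Bigr)^{1/2}\int_\R e^{-kx_1(\cosh z-1)-ikx_2\sinh z}\,\tilde a(iz)\,dz .
\]
Put $\eta=x_2/\sqrt{x_1}$, rescale $z$ by $x_1^{-1/2}$, and use dominated convergence. As $x_1\to\infty$, locally uniformly in $\eta$,
\[
f=x_1^{-\frac{m+1}2}(H(\eta)+o(1)),\qquad
\partial_2f=x_1^{-\frac{m+2}2}(H'(\eta)+o(1)),\qquad
\partial_1f=O\bigl(x_1^{-\frac{m+3}2}\bigr).
\]
Here $H$ is a nonzero real multiple of $(d/d\eta)^me^{-k\eta^2/2}$, so it has a simple real zero $\eta_0$. Consequently $\tilde u$ has zeros $x^*\to\infty$ with $x_2^*/\sqrt{x_1^*}\to\eta_0$.

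Let $R=|x^*|$, $h=R^{1-\alpha/2}\le1$ and $x=x^*+hy$. With $q:=h\,\partial_2f(x^*)\ne0$, we have uniformly for $|y|\le2$
\begin{equation}\label{E:blow}
\tilde u=qe^{-kx_1}(y_2+o(1)),\qquad u_*=a_1R^{-1/2}e^{-kx_1}\bigl(e^{-k\eta_0^2/2}+o(1)\bigr).
\end{equation}

\emph{The size of $u_*v$.} Let $\omega=x^*/R\to(1,0)$, let $\omega^\perp\to(0,1)$ be a perpendicular unit vector, and put $\tau=\Phi'(R)+k_0\asymp R^{\alpha-1}$. We use
\[
v_k:=e^{\zeta\cdot x},\qquad \zeta:=\tau\omega+i\sqrt{\tau^2+k^2}\,\omega^\perp .
\]
The function $Q(x):=\tau\,\omega\cdot x-\Phi(r)-kr$ is concave, with maximum $Q(x^*)=(\alpha-1)\gamma R^\alpha$. Its Hessian has eigenvalues $-\Phi''$ and $-(\Phi'+k)/r$, both comparable to $-h^{-2}$ for $|x-x^*|\le R/2$. Therefore
\[
Q(x)\le Q(x^*)-ch^{-2}\min\bigl(|x-x^*|^2,R|x-x^*|\bigr).
\]
The function $e^{kr}|u_*|$ is bounded, and for large $R$ it is at most $2|a_1|R^{-1/2}$ where $|x-x^*|\le\sqrt R$. So for large $R$,
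\[
\|u_*v\|_{\cR'}\le N:=C|a_1|R^{-1/2}h\,e^{Q(x^*)},\qquad [v]\le Ce^{\tau r_0}=o(N).
\]

\emph{The tangent vector.} Let $\psi:=\chi(y)/v$, where $\chi\ge0$ is a fixed nonzero smooth function supported in $|y-(0,1)|<1/2$. With $D:=\Delta-2\zeta\cdot\nabla$, we have $(\Delta^2-k^4)\psi=v^{-1}(D-2k^2)D\chi$. Since $\tau h\to\infty$ and $h\le1$,
\[
(\Delta^2-k^4)\psi=4\tau^2h^{-2}v^{-1}\bigl((\partial_{y_1}+i\partial_{y_2})^2\chi+o(1)\bigr).
\]
Moreover $\int y_2^{-1}(\partial_{y_1}+i\partial_{y_2})^2\chi\,dy=-2\int y_2^{-3}\chi\,dy\ne0$, and $Q=Q(x^*)+O(1)$ on the support of $\chi$. By \eqref{E:blow},
\[
\Bigl|\int\xi u_*v\Bigr|\ge c\,\frac{\tau^2|a_1|}{|q|R^{1/2}},\qquad
\|\xi\|_\cR\le C\,\frac{\tau^2}{|q|h}\,e^{-Q(x^*)} .
\]
The factor $|a_1|$ cancels against the one in $N$, and \eqref{E:fail} follows.
\end{proof}

\begin{Lem}\label{L:circle}
If $\alpha=\infty$ and (A2) is violated, then continuity fails.
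\end{Lem}

\begin{proof}
Let $x^*=(r_1,0)$ and $x=x^*+hy$, where now $h\to0$. Near $x^*$, the function $\tilde u$ is a nonzero solution of $\Delta\tilde u=k^2\tilde u$, and it vanishes at $x^*$. Hence $h^{-m}\tilde u\to H(y)$ in $C^1_{loc}$, where $H$ is a nonzero homogeneous harmonic polynomial of degree $m\ge1$.

Write $z=x_1+ix_2-r_1-h$ and take
\[
v_k:=-\frac{\pi k^2}4\,Y_2(k|z|)\,e^{-2i\arg z}=z^{-2}+O(1)\quad\text{on }B .
\]
Then $[v]\le C$ and $u_*v=a_1z^{-2}+O(|z|^{-1})$ on $B$. The remainder has $L^2(B)$ norm $O(|\log h|^{1/2})$. From $z^{-2}=\sum_{j\ge0}(j+1)(r_1+h)^{-j-2}r^je^{ij\varphi}$ and \eqref{E:Rinf},
\[
\|z^{-2}\|_{\cR'}^2\le C\sum_{j\ge0}(j+1)^{1-2\sigma}\Bigl(\frac{r_1}{r_1+h}\Bigr)^{2j}\le Ch^{2\sigma-2}.
\]
Since $\sigma<1$, we obtain $\|u_*v\|_{\cR'}\le N:=C|a_1|h^{\sigma-1}$ for small $h$, and $[v]=o(N)$.

The rational function $f(y):=H(y)^{-1}(y_1-1+iy_2)^{-2}$ has a simple pole along a nodal line of $H$. So $\Delta^2f$ has a pole of order five there, and it is a nonzero rational function. Choose $\chi\in C_0^\infty(\{y_1<0,\ H\ne0\})$ with $\int f\Delta^2\chi\,dy\ne0$, and put $\psi:=\chi(y)$. Then $h^{4+m}\xi\to\Delta^2\chi/H$ in $C^1$ as a function of $y$. With \eqref{E:Rinf}, we get
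\[
\Bigl|\int\xi u_*v\Bigr|\ge c|a_1|h^{-4-m},\qquad \|\xi\|_\cR\le Ch^{-3-m-\sigma},
\]
which gives \eqref{E:fail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:suff} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. If (c) is false, then continuity fails by one of Lemmas~\ref{L:slow}, \ref{L:infty} and~\ref{L:circle}. If (a) held, then \eqref{E:fail} would contradict Lemma~\ref{L:key} with $\varepsilon<c$.
\end{proof}

\section{Conclusions and open problems}\label{S:concl}

For smooth potentials with compact support, we have determined when the perturbations that preserve a simple embedded eigenvalue form a differentiable manifold. In the scale $\cR_\alpha$, compact support of the perturbations can be relaxed to Gaussian decay and no further, even for radial $\theta$. Radial symmetry can be dropped exactly when the amplitude has no zeros. By Lemma~\ref{L:ex}, this is a real restriction, also in the space used in \cite{DMS11}.

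Several questions remain. We do not know whether $\cR_{emb}$ is a topological manifold when (A2) is violated. Under (A2), we have left the same question open for $0<\alpha<2$, where $\cR_\alpha$ is not invariant under dilations. The necessity of (c) has been proved only for $\theta\in C_0^\infty$. Long-range tails have been treated only when they are radial, because Lemma~\ref{L:ode} relies on separation of variables. Finally, the widths that produce the Gaussian threshold do not depend on the dimension, so we expect the same threshold in $\R^n$ for suitable spaces of potentials, but we have not proved this.

\end{document}
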